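\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\len}{\ell}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}

\begin{document}
\title{A short proof that rook and Wilf equivalence\\ of integer partitions coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and Saracino proved, over two papers, that partitions of the same weight are rook equivalent if and only if they are Wilf equivalent. We give a short, self-contained proof of both implications. By choosing an occurrence of a pattern $\mu$ greedily, we obtain an explicit generating function for the partitions that contain $\mu$. Its symmetry in the numbers $i+\mu_i$ gives one implication, and a comparison of lowest terms gives the other.
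\end{abstract}

\section{Introduction}

Bloom and Saracino defined Wilf equivalence of integer partitions in~\cite{BS1}, where they showed that it follows from rook equivalence. They obtained the converse in~\cite{BS2}. The purpose of this note (see Section~\ref{sec:wilf}) is to derive both implications from one formula, Theorem~\ref{thm:formula}, whose proof takes about a page.

As far as we know, those two papers contain the only earlier proof. The first applies inclusion--exclusion to all the ways in which a partition can contain $\mu$, and finds the surviving terms through an analysis of profiles, splicing and staircases. The outcome \cite[Theorem~1]{BS1} is a generating function for the partitions of a fixed width that contain $\mu$. It compares patterns of equal width, and the transformations of Foata and Sch\"utzenberger~\cite{FS} are then used to pass between widths. The second paper uses the result of the first to reduce the converse to partitions with distinct parts, whose extensions it compares case by case. Later work of Bloom and McNew~\cite{BM} on pattern avoidance takes the equivalence as its starting point.

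We owe two ideas to~\cite{BS1}. One is to build the partitions containing $\mu$ by adding first columns and then rows. The other is the shape of the answer: our formula is a counterpart of \cite[Theorem~1]{BS1} with no restriction on width, having the same signs and exponents, and for patterns of equal width the proof of \cite[Theorem~2]{BS1} already reads off the numbers $i+\mu_i$ from such a formula. The simplification has two sources. We select a single occurrence of $\mu$ greedily, as is customary for subsequences of words, so that no partition is counted twice. We also treat the top row like every other row, so that patterns of different widths can be compared directly. No result of \cite{BS1} or \cite{BS2} is assumed.

For us a partition $\mu$ has infinitely many parts $\mu_1\geq\mu_2\geq\cdots\geq 0$, all but finitely many of them zero. Its \emph{weight} $|\mu|$ is their sum, and its \emph{length} $\len(\mu)$ counts the positive ones. We identify $\mu$ with the Ferrers board having $\mu_i$ boxes in the $i$th row from the top. Let $r_k(\mu)$ be the number of ways to place $k$ rooks on $\mu$, no two in the same row or column. Partitions $\mu$ and $\nu$ are \emph{rook equivalent} if $r_k(\mu)=r_k(\nu)$ for all $k$.

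The only fact we need about rooks is the following classical criterion. For completeness, its standard proof is included in Section~\ref{sec:multiset}.

\begin{theorem}[Foata, Sch\"utzenberger \cite{FS}]\label{thm:FS}
Let $\mu$ and $\nu$ have length at most $m$. They are rook equivalent if and only if the multisets
$$\M_\mu=\{i+\mu_i \mid 1\leq i\leq m\}\quad\text{and}\quad \M_\nu=\{i+\nu_i \mid 1\leq i\leq m\}$$
are equal.
\end{theorem}

\section{Rook equivalence and Wilf equivalence}\label{sec:wilf}

Following~\cite{BS1}, a partition $\gamma$ \emph{contains} $\mu$ if deleting some rows and columns of $\gamma$, and closing the gaps, leaves $\mu$. Write $\Pa_N(\mu)$ for the set of partitions of $N$ containing $\mu$. Partitions $\mu$ and $\nu$ are \emph{Wilf equivalent} if $|\Pa_N(\mu)|=|\Pa_N(\nu)|$ for all $N\geq 1$.

\begin{notation}
We work with formal power series in $q$ and put
$$F_\mu(q)=\sum_{N\geq 0}|\Pa_N(\mu)|\,q^N,\qquad (q)_j=\prod_{i=1}^{j}(1-q^i),\qquad (q)_\infty=\prod_{i\geq 1}(1-q^i).$$
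Thus $1/(q)_j$ counts the partitions of length at most $j$ by weight, and $1/(q)_\infty$ counts all partitions.
\end{notation}

The theorem to be proved is \cite[Theorem~3]{BS2}.

\begin{theorem}[Bloom, Saracino]\label{thm:main}
Two partitions of $n$ are rook equivalent if and only if they are Wilf equivalent.
\end{theorem}

In view of Theorem~\ref{thm:FS}, our task is to see how $F_\mu$ depends on $\M_\mu$. Fix a partition $\mu$ and an integer $m\geq\len(\mu)$. We start by giving each partition that contains $\mu$ a unique description.

\begin{definition}
A \emph{pair} $(\alpha,\beta)$ consists of two partitions, with $\len(\alpha)\leq m$. Its \emph{extension} is the partition, of weight $|\mu|+|\alpha|+|\beta|$, whose parts are $\mu_1+\alpha_1,\ldots,\mu_m+\alpha_m$ together with the parts of $\beta$. The pair is \emph{reduced} if no part of $\beta$, zero parts included, lies in any of the intervals
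$$I_i=[\,\mu_i+\alpha_{i+1},\ \mu_i+\alpha_i\,),\qquad 1\leq i\leq m.$$
\end{definition}

\begin{lemma}\label{lem:reduced}
Taking extensions is a bijection from the reduced pairs to the partitions containing $\mu$.
\end{lemma}

\begin{proof}
Every extension contains $\mu$. Indeed, deleting the rows of $\beta$ leaves $(\mu_1+\alpha_1,\mu_2+\alpha_2,\ldots)$, whose columns are those of $\mu$ and those of $\alpha$, and we may delete the latter.

Now suppose that deleting certain rows and columns of $\gamma$ leaves $\mu$. For $i\leq\len(\mu)$, let $\alpha_i$ be the number of boxes lost by the row that becomes row $i$ of $\mu$, and put $\alpha_i=0$ for $i>\len(\mu)$. A row meets every column that a lower row meets, so $\alpha$ is a partition. If $\beta$ consists of the other rows of $\gamma$, then $(\alpha,\beta)$ has extension $\gamma$. Among all pairs with extension $\gamma$, take one with $|\alpha|$ least. It is reduced: if $\beta$ had a part $\mu_i+a\in I_i$, we could replace that part by $\mu_i+\alpha_i$ and replace $\alpha_i$ by $a$, lowering $|\alpha|$.

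Finally, let $(\alpha,\beta)$ and $(\alpha',\beta')$ be reduced pairs with extension $\gamma$. Suppose $\alpha\neq\alpha'$, and let $i$ be the last index at which they differ, say with $\alpha'_i<\alpha_i$. Remove from $\gamma$ the parts $\mu_j+\alpha_j=\mu_j+\alpha'_j$ for $i<j\leq m$. One remaining part is $\mu_i+\alpha'_i$, which lies in the interval $I_i$ of the pair $(\alpha,\beta)$ because $\alpha'_i\geq\alpha'_{i+1}=\alpha_{i+1}$. But every remaining part either belongs to $\beta$ or has the form $\mu_j+\alpha_j\geq\mu_i+\alpha_i$ with $j\leq i$, so none lies in $I_i$. Hence $\alpha=\alpha'$, and then $\beta=\beta'$.
\end{proof}

To state the result of counting reduced pairs, let
$$H_k(\mu)=\sum_{1\leq i_1\leq\cdots\leq i_k\leq m} q^{(i_1+\mu_{i_1})+\cdots+(i_k+\mu_{i_k})},\qquad H_0(\mu)=1.$$
This is the complete homogeneous symmetric polynomial of degree $k$ evaluated at $q^{1+\mu_1},\ldots,q^{m+\mu_m}$. In particular, it depends only on the multiset $\M_\mu$.

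\begin{theorem}\label{thm:formula}
For every partition $\mu$ and every $m\geq\len(\mu)$,
\begin{equation}\label{eq:formula}
F_\mu(q)=\frac{q^{|\mu|}}{(q)_\infty}\sum_{k\geq 0}\frac{(-1)^k\,q^{\binom k2}}{(q)_{m+k}}\,H_k(\mu).
\end{equation}
\end{theorem}

\begin{proof}
For a given $\alpha$ the intervals $I_i$ are disjoint, since $\mu_{i+1}+\alpha_{i+1}\leq\mu_i+\alpha_{i+1}$. Forbidding a part $f$ in $\beta$ multiplies the generating function $1/(q)_\infty$ by $1-q^f$. This holds also for $f=0$, because every $\beta$ has a zero part. Lemma~\ref{lem:reduced} therefore gives
\begin{equation}\label{eq:product}
F_\mu(q)=\frac{q^{|\mu|}}{(q)_\infty}\sum_{\len(\alpha)\leq m}q^{|\alpha|}\prod_{i=1}^m\ \prod_{\alpha_{i+1}\leq a<\alpha_i}\left(1-q^{\mu_i+a}\right).
\end{equation}

Expand the double product. A term is obtained by taking $-q^{\mu_i+a}$ from $k\geq 0$ of the factors. Different factors have different values of $a$, so we may list the indices of the chosen factors as $(i_1,a_1),\ldots,(i_k,a_k)$, where
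\begin{equation}\label{eq:conditions}
a_1>\cdots>a_k\qquad\text{and}\qquad \alpha_{i_s+1}\leq a_s<\alpha_{i_s}\quad(1\leq s\leq k).
\end{equation}
These conditions force $i_1\leq\cdots\leq i_k$. The contribution of this term to the sum in \eqref{eq:product} is
\begin{equation}\label{eq:term}
(-1)^k\,q^{\mu_{i_1}+\cdots+\mu_{i_k}}\cdot q^{|\alpha|+a_1+\cdots+a_k}.
\end{equation}

We fix $i_1\leq\cdots\leq i_k$ and sum over $\alpha$ and the $a_s$. Merge them into one list $\lambda$ with $m+k$ entries: first $\alpha_1$, then the $a_s$ with $i_s=1$ in order of $s$, then $\alpha_2$, then the $a_s$ with $i_s=2$, and so on. The entry $a_s$ is preceded by $\alpha_1,\ldots,\alpha_{i_s}$ and $a_1,\ldots,a_{s-1}$, so it has position $i_s+s$. The requirements that $\alpha$ be a partition and that \eqref{eq:conditions} hold say exactly that $\lambda$ is nonnegative and weakly decreasing, with a strict drop just before each $a_s$.

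In other words, $\lambda$ ranges over the partitions of length at most $m+k$ that have a column of each of the $k$ distinct lengths $i_s+s-1$. Removing one column of each of these lengths leaves an arbitrary partition of length at most $m+k$. Hence
$$\sum q^{|\alpha|+a_1+\cdots+a_k}=\sum_\lambda q^{|\lambda|}=\frac{q^{\,i_1+\cdots+i_k+\binom k2}}{(q)_{m+k}}.$$
Using this in \eqref{eq:term} and summing over $k$ and $i_1\leq\cdots\leq i_k$ turns \eqref{eq:product} into \eqref{eq:formula}.
\end{proof}

For an example of the merging, take $m=3$ and $\alpha=(6,3,3)$, and choose the factors with indices $(1,5)$, $(1,3)$ and $(3,1)$. Then $\lambda=(6,\mathbf{5},\mathbf{3},3,3,\mathbf{1})$, with the $a_s$ in bold. The forced columns have lengths $1$, $2$ and $5$, and removing them leaves $(3,3,2,2,2,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ and $\nu$ be partitions of $n$, and use the same $m\geq\len(\mu),\len(\nu)$ for both. If they are rook equivalent, then $\M_\mu=\M_\nu$ by Theorem~\ref{thm:FS}. So $H_k(\mu)=H_k(\nu)$ for all $k$, and \eqref{eq:formula} gives $F_\mu=F_\nu$.

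If they are not rook equivalent, then $\M_\mu\neq\M_\nu$. Let $t\geq1$ be the least integer with different multiplicities in the two multisets, and let $d\neq 0$ be its multiplicity in $\M_\mu$ minus its multiplicity in $\M_\nu$. Terms of $H_k$ of degree less than $t$ involve only elements less than $t$, so $q^t$ divides $H_k(\mu)-H_k(\nu)$ for every $k$. Consequently, modulo $q^{t+1}$,
$$q^{\binom k2}\bigl(H_k(\mu)-H_k(\nu)\bigr)\equiv
\begin{cases}
d\,q^t&\text{if }k=1,\\
0&\text{otherwise.}
\end{cases}$$
The denominators in \eqref{eq:formula} have constant term $1$, so
$$F_\mu(q)-F_\nu(q)\equiv -d\,q^{n+t}\pmod{q^{n+t+1}}.$$
Thus $|\Pa_{n+t}(\mu)|\neq|\Pa_{n+t}(\nu)|$, and $\mu$ and $\nu$ are not Wilf equivalent.
\end{proof}

The proof also shows that $n+t$ is the first weight at which the two counts differ, and that they differ there by exactly $|d|$. For instance, $\mu=(5)$ and $\nu=(3,2)$ have $\M_\mu=\{6,2\}$ and $\M_\nu=\{4,4\}$ when $m=2$, so $t=2$ and $d=1$. Accordingly, four partitions of $7$ contain $\mu$, namely $(7)$, $(6,1)$, $(5,2)$ and $(5,1,1)$, while five contain $\nu$, namely $(5,2)$, $(4,3)$, $(4,2,1)$, $(3,2,2)$ and $(3,2,1,1)$.

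\section{The multiset criterion}\label{sec:multiset}

We close with the proof of Theorem~\ref{thm:FS} given by Goldman, Joichi and White~\cite{GJW}.

\begin{proof}[Proof of Theorem~\ref{thm:FS}]
Attach $x\geq m$ columns of length $m$ to the left of $\mu$, and count the placements of $m$ nonattacking rooks on the enlarged board. Placing them row by row from the bottom gives the left side below, and sorting by the number $k$ of rooks inside $\mu$ gives the right side:
$$\prod_{i=1}^m\bigl(x-m+i+\mu_i\bigr)=\sum_{k=0}^m r_k(\mu)\prod_{j=0}^{m-k-1}(x-j).$$
This is therefore an identity of polynomials in $x$. By its left side, the polynomial determines and is determined by $\M_\mu$. The products on the right have distinct degrees, so it also determines and is determined by $r_0(\mu),\ldots,r_m(\mu)$. Since $r_k(\mu)=0$ for $k>m$, the theorem follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM}
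J.~Bloom and N.~McNew, \emph{Counting pattern-avoiding integer partitions}, arXiv:1908.03953.

\bibitem{BS1}
J.~Bloom and D.~Saracino, \emph{Rook and Wilf equivalence of integer partitions}, European J. Combin., 71 (2018), pp.~246--267. Theorem numbers refer to arXiv:1808.04238.

\bibitem{BS2}
J.~Bloom and D.~Saracino, \emph{On criteria for rook equivalence of Ferrers boards}, European J. Combin. (2019). Theorem numbers refer to arXiv:1808.04221.

\bibitem{FS}
D.~Foata and M.-P.~Sch\"utzenberger, \emph{On the rook polynomials of Ferrers relations}, in Combinatorial Theory and its Applications II, Colloq. Math. Soc. J\'anos Bolyai 4, North-Holland, Amsterdam, 1970, pp.~413--436.

\bibitem{GJW}
J.~R.~Goldman, J.~T.~Joichi, and D.~E.~White, \emph{Rook theory. I. Rook equivalence of Ferrers boards}, Proc. Amer. Math. Soc., 52 (1975), pp.~485--492.

\end{thebibliography}
\end{document}
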